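\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\R{\mathbb{R}}
\def\X{\mathbb{X}}
\def\Sp{\mathbb{S}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\def\vth{\vartheta}
\def\1{\mathbf{1}}
\def\wh{\widehat}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{From tail index to regular variation\\ for iterated random Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Psi_1,\Psi_2,\dots$ be iid random maps of a cone, for instance $\R^d$ or a Banach space, which are close at infinity to positively homogeneous Lipschitz maps, and let $X$ have a stationary law of the associated Markov chain. We prove that, under a moment condition and a nonlattice condition on the radial increments, the logarithmic relation $\Prob(|X|>t)=t^{-\vth+o(1)}$ already implies that $\Prob(|X|>t)$ is regularly varying. The maps may be nonlinear, and the motion of the directions may be reducible, transient or chaotic. We then show that $\vth$ exists for order-preserving maps in any dimension and for systems on $\R^d$ whose limit kernel has a density, in both cases without irreducibility. For a planar system with chaotic directions, $\vth$ solves a pressure equation that differs from Kesten's equation, and a second system with the same homogeneous part has no tail index at all. A further application is a ratio limit theorem for the stationary marginals of reflected Brownian motion in an orthant of any dimension.
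\end{abstract}

\section{Introduction}

Random recursions often have stationary laws with power tails even when their coefficients are bounded. Two kinds of results describe this phenomenon.

The first kind rests on renewal theory and gives the exact asymptotics. It includes the theorems of Kesten \cite{K73} and Guivarc'h and Le Page \cite{GL} on affine recursions, Goldie's implicit renewal theorem \cite{Goldie}, Mirek's extension to maps close to similarities \cite{Mirek}, and the results of Cline \cite{Cline} and of Alsmeyer, Brofferio and Buraczewski \cite{ABB} for nonlinear maps of the line. Their proofs require good control of the Markov chain of directions. Once irreducibility is lost, even $2\times2$ triangular matrices call for a long separate analysis \cite{DZ,DM}.

The second kind rests on comparison or large deviation arguments. Examples are Alsmeyer's sandwich method on metric spaces \cite{A}, Lelarge's theorem on monotone-separable networks \cite{Lelarge} and the bounds of Kittle and Kogler \cite{KK}. These methods apply much more widely, but they determine the tail only up to a factor $t^{o(1)}$, or at best up to constants. As Alsmeyer explains in \cite[Section 2]{A}, a tail index says essentially nothing about the ratio $\Prob(|X|>ct)/\Prob(|X|>t)$. It is this ratio that extreme value theory needs, and its convergence is usually a hypothesis in work on nonlinear chains, see e.g.\ \cite{JS}.

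We show that for stationary laws this gap closes by itself: under a radial nonlattice condition, \emph{a tail index exists if and only if the tail is regularly varying}. To state this precisely we need some notation.

\medskip
Let $\X$ be a standard Borel space on which the multiplicative group $(0,\infty)$ acts measurably. Let $|\cdot|:\X\to[0,\infty)$ be a measurable \emph{gauge}, meaning that $|tx|=t|x|$, and put $\Sp:=\{x:|x|=1\}$. Let $(\Psi_n,H_n,R_n)$, $n\ge1$, be iid copies of $(\Psi,H,R)$, where $\Psi$ and $H$ are jointly measurable random self-maps of $\X$ and $R\ge1$. Write $\Psi_{n:1}:=\Psi_n\circ\dots\circ\Psi_1$, define $H_{n:1}$ likewise, and put $\Pi_n:=R_1\cdots R_n$. Throughout, the system is \emph{asymptotically homogeneous}: for some $\delta\in(0,1]$ and $p>0$,
\begin{description}
\item[(AH-1)] $H(tx)=tH(x)$ and $|H(x)|\le R|x|$ for all $t>0$ and $x\in\X$;
\item[(AH-2)] $\big|\,|\Psi_{n:1}(x)|-|H_{n:1}(x)|\,\big|\le\Pi_n(1+|x|)^{1-\delta}$ for all $n\ge1$ and $x\in\X$;
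\item[(AH-3)] $\E R^p<\infty$.
\end{description}
The letter $X$ denotes a random element, independent of these sequences, whose law $\pi$ is stationary, so that $\Psi(X)$ has law $\pi$ as well. We do not assume that $\pi$ is unique. The transition operator is $Pf(x):=\E f(\Psi(x))$.

The main instance is the \emph{Lipschitz case}. Here $\X$ is a complete separable metric space with $\dist(tx,ty)=t\dist(x,y)$, the gauge is the distance from a point fixed by the dilations, $H$ is homogeneous with Lipschitz constant $L$, and
\begin{equation}\label{eq:Lip}
\dist(\Psi(x),H(x))\ \le\ Q\,(1+|x|)^{1-\delta}\quad\text{for all }x\in\X,
\end{equation}
where $\E(L+Q)^p<\infty$. Put $R:=1+L+Q$. Then $1+|\Psi(x)|\le R(1+|x|)$, so that $\Delta_n:=\dist(\Psi_{n:1}(x),H_{n:1}(x))$ satisfies $\Delta_n\le L_n\Delta_{n-1}+Q_n\Pi_{n-1}(1+|x|)^{1-\delta}$. By induction,
\begin{equation}\label{eq:Lipn}
\Delta_n\ \le\ \Pi_n(1+|x|)^{1-\delta},
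\end{equation}
and (AH-1)--(AH-3) follow.

\medskip
The main result is Theorem \ref{thm:main}, and the idea of its proof is as follows. To study the level $t$, we apply stationarity over $m=\eps\log t$ steps. Over this time $\Psi$ may be replaced with $H$, however chaotic $H$ is. Given the directions, $\log|H_{m:1}(X)|$ is a sum of independent variables. After exponential tilting it contains a number of fair coin tosses proportional to $m$, and turning over one coin changes the level by a fixed factor but hardly changes the probability. This argument has an error of order $e^{-cm}$, which is a negative power of $t$. The existence of a tail index is exactly what makes such an error negligible. No renewal theorem, eigenfunction or limit law of the directions is involved.

Theorems \ref{thm:sandwich}, \ref{thm:monotone} and \ref{thm:density} then supply the tail index, and hence regular variation, for large classes of systems. Section \ref{sec:examples} contains applications and a counterexample. The generality has a price: we obtain no tail constant, and our nonlattice condition is stronger than the nonarithmeticity that suffices for the irreducible matrices of \cite{K73,GL}.

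Deducing a ratio limit from a subexponential lower bound and a binomial component is an old idea. It appears in the ratio limit theorem of Kingman and Orey \cite{KO} and, in combinatorial form, in Kesten's work on self-avoiding walks \cite{K63}. Closest to our use is the work of Foley and McDonald \cite{FM} and Ignatiouk-Robert \cite{IR} on Green functions of irreducible Markov additive chains on lattices. What is new here is that the idea applies to the stationary law of a system which is only asymptotically homogeneous, on an arbitrary state space and with no communication between directions.

\section{Tail index and the nonlattice condition}

Following \cite{A}, the \emph{lower} and \emph{upper tail index} of $|X|$ are
\[
\vth_*:=-\limsup_{t\to\infty}\frac{\log\Prob(|X|>t)}{\log t}\quad\text{and}\quad
\vth^*:=-\liminf_{t\to\infty}\frac{\log\Prob(|X|>t)}{\log t},
\]
and $|X|$ has \emph{tail index} $\vth$ if $\vth_*=\vth^*=\vth\in(0,\infty)$. We call $|X|$ \emph{regularly varying with index $\vth$} if
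\begin{equation}\label{eq:RV}
\lim_{t\to\infty}\frac{\Prob(|X|>ct)}{\Prob(|X|>t)}\ =\ c^{-\vth}\quad\text{for all }c>0.
\end{equation}
This implies that $\vth$ is the tail index \cite[Prop.~1.3.6]{BGT}. For general random variables the converse is far from true.

A law on $\R$ is \emph{nonlattice} if it is not carried by any set $a+b\mathbb Z$. Let $\cN$ be the space of nonlattice laws with the weak topology. It is a Borel subset of the space of all laws, because $\rho$ is lattice iff its characteristic function has modulus one at some nonzero point. The following condition says that each step can be generated by first choosing a ray and then a nonlattice position on it.

\begin{description}
\item[(NL)] There are $l\ge1$ and a Markov kernel $K$ from $\Sp$ to $\X\times\cN$ with two properties. First, if $x\in\Sp$, if $(y,\rho)$ has law $K(x,\cdot)$, and if $S$ has conditional law $\rho$ given $(y,\rho)$, then $e^Sy$ has the law of $H_{l:1}(x)$. Second, for each $\eps>0$ there is a compact set $\cC\subset\cN$ with $K(x,\X\times\cC)\ge1-\eps$ for all $x\in\Sp$.
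\end{description}

\begin{Lemma}\label{lem:NL}
Each of the following conditions implies (NL).
\begin{description}
\item[(a)] $H=\xi G$ for a random map $G$ and a random variable $\xi>0$, and the conditional law of $\log\xi$ given $G$ is a.s.\ nonlattice. This holds in particular if $H=H_a$, where $a$ is a random vector with a Lebesgue density and $H_{ta}=tH_a$ for all $t>0$.
\item[(b)] $\X=\R^d$ with the Euclidean norm and, for some $l$, the vectors $H_{l:1}(x)$, $x\in\Sp$, have Lebesgue densities $f_x$ such that $\sup_x\int_{\{f_x>M\}}f_x\to0$ as $M\to\infty$.
\end{description}
\end{Lemma}

\begin{proof}
(a) Take $y=G(x)$ and let $\rho$ be the conditional law of $\log\xi$. The distribution of $\rho$ does not depend on $x$, and a single Borel probability measure on a Polish space is inner regular. For the last claim take $\xi=|a|$ and $G=H_{a/|a|}$.

(b) Write $H_{l:1}(x)=e^Sy$ with $y\in\Sp$. Let $\rho$ be the conditional law of $S$ given $y$, and let $\sigma_x$ be the density of $y$. The laws of $S$ are tight, uniformly in $x$, by (AH-1) and the assumption. By Markov's inequality, $\rho$ therefore lies in a fixed compact set of laws with probability at least $1-\eps$. For large $M$, the event
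\[
E:=\{f_x(e^Sy)\le M,\ |S|\le M,\ \sigma_x(y)\ge1/M\}
\]
has probability at least $1-\eps$ for all $x$. Hence $\Prob(E\,|\,y)\ge1/2$ with probability at least $1-2\eps$. In that case $\rho$ dominates a measure on $[-M,M]$ with mass at least $1/2$ and density at most $M^2e^{dM}$. This property is preserved under weak limits and excludes lattice laws.
\end{proof}

\section{A smoothing lemma}

Fix $\vth>0$. For a law $\rho$ on $\R$, put $\varphi(\rho):=\int e^{\vth s}\rho(ds)$ and, if this is finite, $\wh\rho(ds):=e^{\vth s}\rho(ds)/\varphi(\rho)$. Given a compact set $\cC\subset\cN$ and $M>0$, call $\rho$ \emph{good} if $\rho\in\cC$ and $\varphi(\rho)\le M$. For $g:\R\to[0,1]$ and $\eta>0$, put $g^\eta(z):=\sup_{|w|<\eta}g(z+w)$.

The next lemma shows that a long tilted sum is almost translation invariant. The important point is that the error splits into a small relative part and an exponentially small absolute part.

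\begin{Lemma}\label{lem:smooth}
Given $\vth,\cC,M$ as above, $h\in\R$ and $\eta>0$, there are $c>0$ and $m_0$ with the following property. Let $m\ge m_0$, and let $\rho_1,\dots,\rho_m$ be laws with $\varphi(\rho_i)<\infty$ of which at least $m/2$ are good. If $\wh S$ has law $\wh\rho_1*\dots*\wh\rho_m$, then
\[
\E g(\wh S+h)\ \le\ (1+\eta)\,\E g^\eta(\wh S)+e^{-cm}
\]
for all measurable $g:\R\to[0,1]$.
\end{Lemma}

\begin{proof}
Let $\rho\in\cC$. The differences of its support points form a symmetric set which generates a dense subgroup of $\R$. Hence there are $r\ge1$ and bounded open intervals $I_1,J_1,\dots,I_r,J_r$, each of $\rho$-mass greater than some $c_1>0$, such that
\begin{equation}\label{eq:intervals}
\Big|\sum_{j=1}^r(b_j-a_j)-h\Big|<\eta\quad\text{whenever }a_j\in I_j,\ b_j\in J_j.
\end{equation}
The laws that give mass greater than $c_1$ to each of these intervals form an open neighborhood of $\rho$. Finitely many such neighborhoods, say $q$, cover $\cC$. There is then a constant $c_2\in(0,1)$ such that, for any good $\rho$ in one of them, $\wh\rho$ gives mass at least $c_2$ to each of the associated intervals.

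One of the $q$ neighborhoods contains at least $m/(2q)$ of the good $\rho_i$. From these form $n:=\lfloor m/(2qr)\rfloor$ disjoint $r$-tuples, where $r$ belongs to that neighborhood, and put $\beta:=c_2^r$. The convolution of the tilted laws in one tuple dominates $\beta\mu_0$ and also $\beta\mu_1$, for certain laws $\mu_0$ on $I_1+\dots+I_r$ and $\mu_1$ on $J_1+\dots+J_r$. It can therefore be written as
\[
\beta\,\frac{\mu_0+\mu_1}{2}+(1-\beta)\mu_2
\]
with a further law $\mu_2$. A variable with law $(\mu_0+\mu_1)/2$ has the form $U_0+\omega(U_1-U_0)$, where $U_0,U_1,\omega$ are independent, $U_j$ has law $\mu_j$ and $\omega$ is uniform on $\{0,1\}$. By \eqref{eq:intervals}, $|U_1-U_0-h|<\eta$. Consequently we may realize $\wh S$ as
\[
S_\omega:=S'+\sum_{i=1}^N\omega_ih_i,\qquad|h_i-h|<\eta,
\]
where $N$ is binomial with parameters $n,\beta$ and, given $(S',N,h_1,\dots,h_N)$, the vector $\omega$ is uniform on $\{0,1\}^N$.

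Condition on $(S',N,h_1,\dots,h_N)$. If $\omega$ has $k\ge1$ zeros and $\omega^i$ is obtained by changing its $i$-th entry from $0$ to $1$, then
\[
g(S_\omega+h)\ \le\ \frac1k\sum_{i:\,\omega_i=0}g^\eta(S_{\omega^i}).
\]
A vector with $k-1$ zeros equals $\omega^i$ for exactly $N-k+1$ pairs $(\omega,i)$. Moreover, $(N-k+1)/k\le1+\eta$ if $k\ge(N+1)/(2+\eta)$. The vectors $\omega$ with at least this many zeros thus contribute at most $(1+\eta)\E g^\eta(\wh S)$ to $\E g(\wh S+h)$. The remaining ones have probability at most $e^{-cm}$ for large $m$, by Hoeffding's inequality applied first to $N$ and then to the number of zeros.
\end{proof}

\section{Main results}

\subsection{A tail index forces regular variation}

\begin{Theorem}\label{thm:main}
Assume (AH-1)--(AH-3) and (NL), and let $X$ have any stationary law. If $|X|$ has tail index $\vth<p$, then $|X|$ is regularly varying with index $\vth$.
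\end{Theorem}

\begin{proof}
The triple $(\Psi_{l:1},H_{l:1},\Pi_l)$ again satisfies (AH-1)--(AH-3), and $\pi$ is stationary for it. So we may assume $l=1$. Put $c_0:=\log\E R^p$ and
\[
v(y):=e^{\vth y}\,\Prob(|X|>e^y),\qquad v_m(y):=e^{\vth y}\,\Prob(|H_{m:1}(X)|>e^y).
\]
By assumption $v(y)=e^{o(y)}$ as $y\to\infty$. We must show that $v(y+h)/v(y)\to1$ for all $h\in\R$. Call a function of $y$ \emph{negligible}, written $\mathcal O$, if it is $O(e^{-cy})$ for some $c>0$. Note that $\mathcal O/v(y)\to0$ and $e^{o(y)}\mathcal O=\mathcal O$. Fix $h\in\R$ and $\eta>0$.

\medskip\noindent
\emph{Step 1: Replacing $\Psi$ with $H$.} Pick $q\in(\vth,p)$ with $q(1-\delta)<\vth$, so that $\E(1+|X|)^{q(1-\delta)}<\infty$. By (AH-2) and independence,
\[
D_m:=\big|\,|\Psi_{m:1}(X)|-|H_{m:1}(X)|\,\big|\quad\text{satisfies}\quad\E D_m^q\le Ce^{c_0m}.
\]
Choose $\gamma,\eps_0>0$ with $q(1-\gamma)-c_0\eps_0>\vth$. By Markov's inequality, $e^{\vth y}\,\Prob(D_m>e^{(1-\gamma)y})$ is negligible, uniformly in $m\le\eps_0y$. Since $\Psi_{m:1}(X)$ has law $\pi$, it follows that
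\begin{equation}\label{eq:compare}
e^{-\vth\eta}v(y+\eta)-\mathcal O\ \le\ v_m(y)\ \le\ e^{\vth\eta}v(y-\eta)+\mathcal O,
\end{equation}
uniformly in $m\le\eps_0y$. From now on let $m:=\lfloor\eps y\rfloor$, where $0<\eps\le\eps_0/4$ and $c_0\eps<(p-\vth)/2$.

\medskip\noindent
\emph{Step 2: The starting level.} Let $W:=\{e^{y/2}<|X|\le e^{2y}\}$. We claim that
\begin{gather}
e^{\vth y}\,\Prob\big(|H_{m:1}(X)|>e^{y-h},\,W^c\big)\ =\ \mathcal O,\label{eq:outside}\\
\E\big[|H_{m:1}(X)|^\vth;W\big]\ \le\ e^{o(y)}.\label{eq:mass}
\end{gather}
First, $e^{\vth y}\,\Prob(|X|>e^{2y})$ is negligible. Next, $|H_{m:1}(X)|\le\Pi_m|X|$ and $\E[|X|^p;|X|\le e^{y/2}]\le e^{(p-\vth)y/2+o(y)}$. By Markov's inequality,
\[
e^{\vth y}\,\Prob\big(|H_{m:1}(X)|>e^{y-h},\,|X|\le e^{y/2}\big)\ \le\ e^{c_0\eps y-(p-\vth)y/2+o(y)},
\]
which proves \eqref{eq:outside}.

For \eqref{eq:mass}, split the expectation according to the value of $z:=\log|H_{m:1}(X)|$, using a large constant $b$.
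\begin{itemize}
\item The part $z\le y/4$ is at most $e^{\vth y/4}\,\Prob(W)\le e^{-\vth y/4+o(y)}$.
\item The part $y/4<z\le by$ is at most $e^\vth\sum_{0\le j\le by}v_m(y/4+j)$. This is at most $e^{o(y)}$ by \eqref{eq:compare}, which applies because $m\le\eps_0y/4$.
\item The part $z>by$ is at most $e^{-(p-\vth)by}e^{c_0m}e^{2py}$, which is less than one if $b$ is large.
\end{itemize}

\noindent
\emph{Step 3: Conditioning on the rays.} Put $Y_0:=X$. If $|Y_{n-1}|>0$, draw $(y_n,\rho_n)$ from $K(Y_{n-1}/|Y_{n-1}|,\cdot)$ and put
\[
Y_n:=|Y_{n-1}|\,y_n,\qquad w_n:=\varphi(\rho_n)|y_n|^\vth,
\]
with the convention $0\cdot\infty=0$. If $|Y_{n-1}|=0$, put $Y_n:=Y_{n-1}$, $w_n:=0$, and let $\rho_n$ be a fixed law. Let $\cG_n:=\sigma(X,Y_j,\rho_j:j\le n)$. Given $\cG_m$, let $S_1,\dots,S_m$ be independent with laws $\rho_1,\dots,\rho_m$, and put $Z:=e^{S_1+\dots+S_m}Y_m$. By (NL) and homogeneity, $(X,|Z|)$ has the same law as $(X,|H_{m:1}(X)|)$. Moreover,
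\[
w:=\E\big[|Z|^\vth\,\big|\,\cG_m\big]=|X|^\vth w_1\cdots w_m\quad\text{and}\quad\E[w_n\,|\,\cG_{n-1}]\le a:=\E R^\vth.
\]

We show that $\cC$ and $M$ can be chosen so that
\begin{equation}\label{eq:bad}
\E\big[w_n;\rho_n\text{ is not good}\,\big|\,\cG_{n-1}\big]\ \le\ \frac1{4e^2a}.
\end{equation}
Let $x\in\Sp$, and let $(y',\rho,S)$ be generated from $K(x,\cdot)$ as in (NL). By H\"older's inequality, for any event $A$,
\[
\E\big[|e^Sy'|^\vth;A\big]\ \le\ (\E R^p)^{\vth/p}\,\Prob(A)^{1-\vth/p}.
\]
Take $A:=\{\rho\notin\cC\}\cup\{S>s_0\}$. By (NL) and Prokhorov's theorem, $\Prob(A)$ is as small as we please, uniformly in $x$, for suitable $\cC$ and $s_0$. Put $M:=2e^{\vth s_0}$. If $\varphi(\rho)>M$, then $\varphi(\rho)\le2\int_{(s_0,\infty)}e^{\vth s}\rho(ds)$. Hence
\[
\E\big[\varphi(\rho)|y'|^\vth;\rho\text{ is not good}\big]\ \le\ 2\,\E\big[|e^Sy'|^\vth;A\big],
\]
and \eqref{eq:bad} follows.

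Let $F$ be the event that at least $m/2$ of $\rho_1,\dots,\rho_m$ are good. Summing over the possible sets of indices that are not good, and using $a\ge1$, we obtain
\[
\E[w_1\cdots w_m;F^c\,|\,X]\ \le\ 2^ma^{m/2}(4e^2a)^{-m/2}\ =\ e^{-m}.
\]
Since $\E[|X|^\vth;W]\le e^{o(y)}$, this gives
\begin{equation}\label{eq:fewgood}
e^{\vth(y-h)}\,\Prob\big(|Z|>e^{y-h},\,W\cap F^c\big)\ \le\ \E[w;W\cap F^c]\ \le\ e^{-m+o(y)}\ =\ \mathcal O.
\end{equation}

\noindent
\emph{Step 4: Smoothing.} On $\{w>0\}$, all $\varphi(\rho_n)$ are a.s.\ finite. There, let $\wh S$ have conditional law $\wh\rho_1*\dots*\wh\rho_m$ given $\cG_m$. Put $g(z):=e^{-\vth z}\1_{\{z>0\}}$. For $A\in\cG_m$ and $u\in\R$, the definition of tilting gives
\begin{equation}\label{eq:tilt}
e^{\vth u}\,\Prob(|Z|>e^u,A)\ =\ \E\big[w\,g(\log|Y_m|+\wh S-u);\,A\cap\{w>0\}\big].
\end{equation}
Take $A=W\cap F$ and $u=y-h$, and apply Lemma \ref{lem:smooth} conditionally on $\cG_m$ to the function $g(\log|Y_m|+\cdot-y)$. Since $g^\eta(z)\le e^{2\vth\eta}g(z+\eta)$, a second use of \eqref{eq:tilt}, now with $u=y-\eta$, yields
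\[
e^{\vth(y-h)}\,\Prob\big(|Z|>e^{y-h},\,W\cap F\big)\ \le\ (1+\eta)e^{2\vth\eta}v_m(y-\eta)+e^{-cm}\,\E[w;W].
\]
The last term is negligible by \eqref{eq:mass}. Adding \eqref{eq:outside} and \eqref{eq:fewgood}, we find
\[
v_m(y-h)\ \le\ (1+\eta)e^{2\vth\eta}v_m(y-\eta)+\mathcal O.
\]
By \eqref{eq:compare}, this implies
\[
v(y-h+\eta)\ \le\ (1+\eta)e^{4\vth\eta}v(y-2\eta)+\mathcal O.
\]
Divide by $v(y-2\eta)=e^{o(y)}$. As $h$ was arbitrary, we conclude that
\[
\limsup_{y\to\infty}\frac{v(y+h)}{v(y)}\ \le\ (1+\eta)e^{4\vth\eta}\quad\text{for all }h\in\R,\ \eta>0.
\]
Let $\eta\to0$, and use the result for both $h$ and $-h$.
\end{proof}

\begin{Rem}\label{rem:sharp}
The conclusion cannot be improved to $\Prob(|X|>t)\sim Ct^{-\vth}$, because logarithmic factors occur already for triangular matrices \cite{DZ,DM}. Subsection \ref{sub:none} shows that the existence of the index is a genuine hypothesis. The word ``nonlattice'' cannot be omitted in Lemma \ref{lem:NL}(a) either. If $\log\xi\in a+b\mathbb Z$, let $\Psi(x)$ equal $e^{-a}\xi x$ or $1$ according to an independent coin toss. Then $\log X\in b\mathbb Z$, and \eqref{eq:RV} fails.
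\end{Rem}

\subsection{Existence of the tail index}

For $0<s\le p$, define
\[
k_+(s):=\lim_{n\to\infty}\Big(\sup_{x\in\Sp}\E|H_{n:1}(x)|^s\Big)^{1/n},\qquad
k_-(s):=\sup_{n\ge1}\Big(\inf_{x\in\Sp}\E|H_{n:1}(x)|^s\Big)^{1/n}.
\]
The suprema over $\Sp$ are submultiplicative in $n$ and the infima are supermultiplicative. The analog of Kesten's condition is
\begin{description}
\item[(K)] $k_+(\kappa)=1$ for some $\kappa\in(0,p)$, and $k_+(s)<1$ for some $s\in(0,\kappa)$.
\end{description}
By log-convexity and Jensen's inequality, (K) implies $k_+<1$ on $(0,\kappa)$ and $k_+>1$ on $(\kappa,p]$. Lower bounds for the tail will come from the following lemma.

\begin{Lemma}\label{lem:lower}
Let $f$ be measurable with $0\le f(x)\le|x|^s$, and suppose that $f(X)$ is unbounded. If there are $m\ge1$, $b\ge1$, $\lambda>1$ and $r_0>0$ such that
\begin{equation}\label{eq:drift}
\E\min\{f(\Psi_{m:1}(x)),\,b|x|^s\}\ \ge\ \lambda f(x)\quad\text{for }|x|\ge r_0,
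\end{equation}
then $\liminf_{t\to\infty}t^s\,\Prob(|X|>t)>0$.
\end{Lemma}

\begin{proof}
Consider the bounded function $V:=(\min\{f,bt^s\}-r_0^s)^+$, and let $|x|\le t$. If $f(x)\le r_0^s$, then $P^mV(x)\ge0=V(x)$. If $f(x)>r_0^s$, then $|x|>r_0$ and
\[
P^mV(x)\ \ge\ \lambda f(x)-r_0^s\ =\ V(x)+(\lambda-1)f(x).
\]
For $|x|>t$ we have $P^mV(x)-V(x)\ge-bt^s$. Since $P^mV-V$ has $\pi$-integral zero,
\[
bt^s\,\Prob(|X|>t)\ \ge\ (\lambda-1)\,\E\big[f(X);\,f(X)>r_0^s,\,|X|\le t\big].
\]
The right-hand side is nondecreasing in $t$ and eventually positive.
\end{proof}

The first criterion is an $n$-step, averaged version of the sandwich bounds in \cite[Section 5]{A}.

\begin{Theorem}\label{thm:sandwich}
Let $0<s\le p$.
\begin{description}
\item[(a)] If $k_+(s)<1$, then $\E|X|^s<\infty$. In particular, (K) implies $\vth_*\ge\kappa$.
\item[(b)] If $k_-(s)>1$ and $|X|$ is unbounded, then $\vth^*\le s$.
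\item[(c)] If (K) and (NL) hold, $k_->1$ on $(\kappa,p]$ and $|X|$ is unbounded, then $|X|$ is regularly varying with index $\kappa$.
\end{description}
\end{Theorem}

\begin{proof}
(a) Choose $m$ with $\E|H_{m:1}(x)|^s\le|x|^s/4$ for all $x$. By (AH-2) and the inequality $(u+u')^s\le2u^s+Cu'^{\,s}$, we have $\E|\Psi_{m:1}(x)|^s\le\frac34|x|^s+C'$. Iteration and stationarity give, for all $n$ and $M$,
\[
\E\min\{|X|^s,M\}\ \le\ \E\min\{(3/4)^n|X|^s+4C',\,M\}.
\]
Let $n\to\infty$ and then $M\to\infty$.

(b) Choose $m$ with $\inf_{x\in\Sp}\E|H_{m:1}(x)|^s\ge4$. Since $|H_{m:1}(x)|\le\Pi_m$ on $\Sp$, there is $b\ge1$ with $\E\min\{|H_{m:1}(x)|^s,b\}\ge3$ for all $x\in\Sp$. The function $u\mapsto\min\{u^s,b\}$ is bounded and uniformly continuous. Hence (AH-2) gives \eqref{eq:drift} for $f=|\cdot|^s$, $\lambda=2$ and large $r_0$.

(c) Combine (a), (b) and Theorem \ref{thm:main}.
\end{proof}

The proof of (a) also shows that a stationary law exists in the Lipschitz case if $k_+(s)<1$, $\Psi$ is continuous and closed balls are compact, by the Krylov--Bogolyubov argument.

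The next two theorems allow $k_-<k_+$, which is typical of reducible systems. Call $\X$ \emph{ordered with unit $\1$} if it carries a measurable partial order such that $x\le x'$ implies $tx\le tx'$ and $|x|\le|x'|$, and if $\1\in\Sp$ satisfies $x\le\1$ for all $x\in\Sp$. Examples are $[0,\infty)^d$ with the maximum norm, the positive semidefinite matrices, and the nonnegative continuous functions on a compact metric space.

\begin{Theorem}\label{thm:monotone}
Let $\X$ be ordered with unit $\1$. Suppose that $H$ is order-preserving, that $\Psi(x)\ge H(x)$ for all $x$, and that $\Prob(X\ge c\1)>0$ for some $c>0$. If (K) holds, then $|X|$ has tail index $\kappa$. If (NL) holds as well, then $|X|$ is regularly varying with index $\kappa$.
\end{Theorem}

The first assertion is a counterpart of Lelarge's theorem \cite{Lelarge} for networks. We include a direct proof.

\begin{proof}
Put $N_n:=|H_{n:1}(\1)|=\sup_{x\in\Sp}|H_{n:1}(x)|$. Then $k_+(s)=\lim(\E N_n^s)^{1/n}$, and $N_n$ is submultiplicative along the sequence of maps. Fix $s\in(\kappa,p)$. We claim that
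\begin{equation}\label{eq:sup}
\Prob\Big(\sup_nN_n>t\Big)\ >\ t^{-s}\quad\text{for all large }t.
\end{equation}
Choose $\eta>0$, and then $r<\kappa<s'$ close to $\kappa$, so that $s'(1+\eta)<s$ and $s'-r<\eta(p-s')$. Let $\tau:=\inf\{n:N_n>t\}$. Since $N_n\le R_nN_{n-1}$,
\[
\E[N_\tau^p;\tau<\infty]\ \le\ \E R^p\sum_{n\ge0}\E[N_n^p;N_n\le t]\ \le\ \E R^p\;t^{p-r}\sum_{n\ge0}\E N_n^r\ =\ Ct^{p-r}.
\]
Suppose the inequality in \eqref{eq:sup} fails at $t$. Splitting at $N_\tau=t^{1+\eta}$ gives
\[
\theta:=\E[N_\tau^{s'};\tau<\infty]\ \le\ t^{s'(1+\eta)-s}+Ct^{s'-r-\eta(p-s')},
\]
which is less than one if $t$ is large. Restart the sequence of maps at $\tau$, define the next passage time over $t$ in the same way, and so on. Between the $j$-th and the $(j+1)$-st passage, $N_n$ is at most $t$ times the product of the $j$ values at the completed passages. By the strong Markov property, $\E N_n^{s'}\le t^{s'}\sum_{j\ge0}\theta^j$ for all $n$. This contradicts $k_+(s')>1$ and proves \eqref{eq:sup}.

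As $\E N_n^r$ decays geometrically, there is $C_1$ such that $\sum_{n>C_1\log t}\Prob(N_n>t)\le t^{-s}/2$ for large $t$. Hence some $n$ satisfies $\Prob(N_n>t)\ge t^{-s}/(2C_1\log t)$. By monotonicity, $\Psi_{n:1}(X)\ge H_{n:1}(X)\ge cH_{n:1}(\1)$ on $\{X\ge c\1\}$, and so
\[
\Prob(|X|>ct)\ \ge\ \Prob(X\ge c\1)\,\frac{t^{-s}}{2C_1\log t}.
\]
Thus $\vth^*\le\kappa$. Theorems \ref{thm:sandwich}(a) and \ref{thm:main} complete the proof.
\end{proof}

\begin{Theorem}\label{thm:density}
Consider the Lipschitz case on Euclidean $\R^d$. Suppose that, for some $l$, the vector $H_{l:1}(x)$ has a Lebesgue density which depends continuously in $L^1$ on $x\in\Sp$. If (K) holds and $\pi$ has full support, then $|X|$ is regularly varying with index $\kappa$.
\end{Theorem}

\begin{proof}
By \eqref{eq:Lipn} we may assume $l=1$. The densities form a compact subset of $L^1$, so (NL) holds by Lemma \ref{lem:NL}(b). It remains to prove $\vth^*\le s$ for $s\in(\kappa,p)$.

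Let $Tf(x):=\E f(H(x))$ act on the continuous functions that are homogeneous of degree $s$, a space which we identify with $C(\Sp)$. By $L^1$-continuity and (AH-3), the functions $Tf$ with $f$ measurable and $|f|\le|\cdot|^s$ are equicontinuous on $\Sp$. Thus $T$ is compact and positive, and its spectral radius is $k:=k_+(s)>1$. The Krein--Rutman theorem provides $f\ge0$ with $\max_\Sp f=1$ and $Tf=kf$.

For $\eta\in(0,1)$, let $f_\eta$ be continuous and homogeneous of degree $s$, with $0\le f_\eta\le f$. On $\Sp$, let it equal $f$ where $f\ge\eta$ and vanish where $f\le\eta/2$. For $x\in\Sp$,
\[
T(f-f_\eta)(x)\ \le\ \eta\,\E\big[|H(x)|^s;\ 0<f(H(x))<\eta|H(x)|^s\big].
\]
The last expectation is continuous in $x$ and decreases to zero as $\eta\to0$, hence does so uniformly by Dini's theorem. Fix $1<\lambda<\lambda'<k$. For small $\eta$ we obtain $Tf_\eta\ge\lambda'f$ on $\Sp\cap\{f\ge\eta/2\}$.

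On the cone over this set, $f(x)\ge\eta|x|^s/2$. If we truncate at $b|x|^s$ and replace $H(x)$ with $\Psi(x)$, then $Tf_\eta(x)$ changes by at most $(\lambda'-\lambda)\eta|x|^s/2$, provided that $b$ and then $|x|$ are large. This follows from (AH-3), \eqref{eq:Lip} and the continuity of $f_\eta$. Outside the cone, $f_\eta=0$. Hence $f_\eta$ satisfies \eqref{eq:drift} with $m=1$. Since $\pi$ has full support, $f_\eta(X)$ is unbounded, and Lemma \ref{lem:lower} applies.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Stochastic games and reachable sets}

On $[0,\infty)^d$, consider the value recursion of a zero-sum game with finite action sets and random coefficients,
\[
\Psi(x)_i\ =\ B_i+\max_a\min_b\sum_{j=1}^dA^{ab}_{ij}x_j,\qquad A_{ij}^{ab}\ge0,\quad B_i>0.
\]
Let all coefficients have finite $p$-th moments, and let those $A^{ab}_{ij}$ which are not identically zero have a joint density. Under (K), Lemma \ref{lem:NL}(a) and Theorem \ref{thm:monotone} show that $\max_iX_i$ is regularly varying with index $\kappa$, whatever the pattern of zeros.

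Order can also be imposed on a system that has none. Let $\Phi$ be any random homogeneous Lipschitz map of $\R^d$ as in Lemma \ref{lem:NL}(a), and let $Q>0$. Assume that $Q$ and the Lipschitz constant of $\Phi$ have finite $p$-th moments. Let $\X$ consist of the compact sets containing $0$, with the Hausdorff metric and the order given by inclusion. The closed unit ball is a unit $\1$. Put $H(D):=\Phi(D)$ and $\Psi(D):=\Phi(D)+Q\1$. Then $X$ is the set of states reachable under disturbances of size at most $Q_n$. By Theorem \ref{thm:monotone}, its radius is regularly varying whenever (K) holds, where now
\[
k_+(s)=\lim_{n\to\infty}\Big(\E\sup_{|x|=1}|\Phi_{n:1}(x)|^s\Big)^{1/n}.
\]

\subsection{Chaotic directions}\label{sub:chaos}

In the results so far, the index was the root of $k_+$. This can fail when directions are chaotic. Let $\X=\mathbb C$ and
\[
G(re^{i\theta}):=r\,a(\theta)e^{iF(\theta)},\qquad\Psi(x):=\xi G(x)+B.
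\]
Here $F$ is a $C^2$ circle map with $|F'|>1$, and $a$ is positive and $C^1$. The variable $\xi\ge0$ satisfies $\E\xi^p<\infty$, and $\log\xi$ is nonlattice given $\xi>0$. This is a Lipschitz case if $\E|B|^p<\infty$. Lemma \ref{lem:NL}(a) applies after absorbing $\1_{\{\xi>0\}}$ into the map.

By Ruelle's theorem \cite[Ch.~12]{VO}, the operator
\[
\mathcal L_s\psi(\theta):=\sum_{F(\theta')=\theta}\frac{a(\theta')^s}{|F'(\theta')|}\,\psi(\theta')
\]
has a positive continuous eigenfunction $\psi_s$. Its eigenvalue $\lambda(s)$ is the exponential of the topological pressure of $s\log a-\log|F'|$, and it is log-convex in $s$. Put $k_0(s):=\lambda(s)\,\E\xi^s$. Pressure equations of this type also occur in Keller's work \cite{Keller} on deterministic skew products.

\begin{Prop}\label{prop:chaos}
Let $B$ be standard Gaussian in the plane and independent of $\xi$. Suppose that $k_0(\vth)=1$ for some $\vth\in(0,p)$ and that $k_0<1$ somewhere in $(0,\vth)$. Then, under any stationary law, $|X|$ is regularly varying with index $\vth$.
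\end{Prop}

\begin{proof}
Fix $s\ne\vth$ close to $\vth$. By log-convexity, $k_0(s)-1$ has the sign of $s-\vth$. Put $q(x):=|x|^{-2-s}\psi_s(\arg x)$, and let $\nu$ be the finite measure with density $q$ on $\{|x|>1\}$ and density $1$ on the unit disc.

The Jacobian of $G$ is $a^2|F'|$, and a preimage of $z\ne0$ under $\xi G$ with argument $\theta'$ has modulus $|z|/(\xi a(\theta'))$. So the averaged image of $\nu$ under $\xi G$ has, at $z\neq0$, the density
\[
|z|^{-2-s}\,\E\sum_{F(\theta')=\arg z}\frac{(\xi a(\theta'))^s\,\psi_s(\theta')}{|F'(\theta')|}\,\1_{\{\xi a(\theta')<|z|\}}\ +\ O(|z|^{-2-p}),
\]
which equals $(k_0(s)+o(1))q(z)$ as $|z|\to\infty$. Gaussian convolution preserves this asymptotic form, because $q(z+u)/q(z)\to1$ uniformly for $|u|\le|z|^{1/2}$ and larger $|u|$ contribute $O(e^{-|z|/2})$. Hence, outside a large disc $D$, we have $\nu P\le\nu$ if $s<\vth$ and $\nu P\ge\nu$ if $s>\vth$.

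On $D$, both $\pi$ and $\nu$ have densities bounded away from $0$ and $\infty$. If $s<\vth$, choose $C$ with $\pi\le C\nu$ on $D$ and put $\mu:=(\pi-C\nu)^+$. Then $\mu(D)=0$, and $\pi-C\nu\le(\pi-C\nu)P\le\mu P$ outside $D$. Therefore $\mu\le\mu P$, and equality holds since the total masses agree. But $\mu P(D)>0$ unless $\mu=0$. Thus $\pi\le C\nu$. If $s>\vth$, the same argument with $(\nu-C\pi)^+$ gives $\nu\le C\pi$.

Since $\nu(|x|>t)$ is a constant multiple of $t^{-s}$ for $t>1$, the tail index is $\vth$. Now apply Theorem \ref{thm:main}.
\end{proof}

For a concrete case take
\begin{equation}\label{eq:concrete}
F(\theta)=2\theta,\qquad a(\theta)=e^{2+\cos\theta},\qquad\xi=\chi e^U,
\end{equation}
where $\chi$ is uniform on $\{0,1\}$ and $U$ is uniform on $[0,1]$ and independent of $\chi$. The chain forgets its past whenever $\chi=0$, so it has a unique stationary law. The fixed direction $\theta=0$ gives $k_+(s)=e^{3s}\E\xi^s$, whereas
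\[
e^s\ \le\ \lambda(s)\ \le\ \max\mathcal L_s1\ =\ e^{2s}\cosh s\ <\ e^{3s}.
\]
Both $k_+$ and $k_0$ therefore have roots, and the true index $\vth$ is strictly larger than Kesten's root $\kappa$.

\subsection{A system without a tail index}\label{sub:none}

Keep \eqref{eq:concrete}, but take $B:=(1-\chi)x_*$ for a fixed unit vector $x_*$. The hypotheses (AH-1)--(AH-3) and (NL) still hold, for every $p$. The unique stationary law is that of
\[
X=e^{U_1+\dots+U_N}G^N(x_*),\qquad\Prob(N\ge n)=2^{-n},
\]
with $N,U_1,U_2,\dots$ independent. If $x_*=1$, the chain lives on a ray, and Theorem \ref{thm:sandwich} applied to that ray shows that the index is $\kappa$. So the index is not determined by $H$.

Now put $s_n:=\log|G^n(x_*)|$, an increasing sequence. The function $\log a$ equals $3$ at the fixed point $0$ and $3/2$ on the periodic orbit $\{2\pi/3,4\pi/3\}$. Let the binary expansion of $\arg x_*/2\pi$ consist of alternating blocks $00\dots0$ and $0101\dots01$ whose lengths grow so fast that $\limsup s_n/n=3$ and $\liminf s_n/n=3/2$. Since
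\[
\Prob(\log|X|\ge s_n)\ge2^{-n}\quad\text{and}\quad\Prob(\log|X|>s_n+n)\le2^{-n},
\]
we obtain $\vth_*\le\frac13\log2<\frac25\log2\le\vth^*$. Under (NL) there are thus two possibilities when $0<\vth_*<p$, and both occur: either $\vth_*<\vth^*$, or the tail is regularly varying.

\subsection{Reflected Brownian motion in an orthant}

The last example uses a gauge that is not a distance. Let $\omega$ be a Brownian motion in $\R^d$ with drift $\mu$ and nonsingular covariance matrix. Let $\Gamma=I-A$, where $A$ is a nonnegative matrix with zero diagonal and spectral radius less than one, and assume that $\Gamma^{-1}\mu<0$ componentwise. The reflected process is
\[
Z(t)=Z(0)+\omega(t)+\Gamma Y(t)\in[0,\infty)^d,
\]
where $Y_j$ is continuous, starts at zero, and increases only when $Z_j=0$.

We use two known facts. The pair $(Z,Y)$ is unique and is a Lipschitz function of the path $Z(0)+\omega$ in the supremum norm \cite{HR}. If $Z$ has the stationary law, then $Z/y$ satisfies a large deviation principle with speed $y$, whose rate function $I$ is homogeneous of degree one and comparable to the norm \cite{Maj}. By homogeneity, $I$ has the same infimum $\vth_i\in(0,\infty)$ over $\{z_i>1\}$ and over $\{z_i\ge1\}$. Hence $y^{-1}\log\Prob(Z_i>y)\to-\vth_i$.

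Exact asymptotics are known for $d=2$ \cite{DaiM}. The following holds in every dimension.

\begin{Prop}
For all $i$ and all $h\in\R$, $\ \Prob(Z_i>y+h)/\Prob(Z_i>y)\to e^{-\vth_ih}$ as $y\to\infty$.
\end{Prop}

\begin{proof}
Let $\X:=\{z\in\R^d:z_j\ge0\text{ for }j\ne i\}$. Let $t>0$ act by adding $\log t$ to $z_i$, and put $|z|:=e^{z_i}$. Define $\Psi(z)$ as the position at time one of the reflected process started from $z$, with $z_i$ replaced by $z_i^+$. Define $H(z)$ as the position at time one when the process starts from $z$ and is reflected only on the faces $j\ne i$. This is well defined, because the corresponding principal submatrix of $\Gamma$ is of the same type. The regulators $Y_j$, $j\neq i$, of the second process do not depend on $z_i$ or $\omega_i$. In particular, $H$ is homogeneous.

By Lipschitz continuity and comparison with a constant path, the $i$-th coordinate of either process moves by at most $T:=C\sup_{t\le1}\|\omega(t)\|$ during one time unit. If $z_i>T_1+\dots+T_n$, the two processes coincide up to time $n$. Otherwise both $i$-th coordinates are at most $2(T_1+\dots+T_n)$ at time $n$. So (AH-1)--(AH-3) hold with $R=e^{2T}$, $\delta=1$ and any $p$.

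Finally, by Gaussian regression, $\omega_i(1)$ is the sum of a function of $(\omega_j)_{j\ne i}$ and an independent nondegenerate normal variable $\log\xi$. Thus $H=\xi G$ as in Lemma \ref{lem:NL}(a), and Theorem \ref{thm:main} applies to $e^{Z_i}$.
\end{proof}

\end{document}
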